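\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\os}{\mathsf s}\newcommand{\oc}{\mathsf c}\newcommand{\od}{\mathsf d}
\newcommand{\hp}{\hat\varphi}\newcommand{\op}[1]{[\![#1]\!]}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\cn}{cn}\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf Elliptic perturbations of Wess-Zumino-Witten models as integrable N=(2,2) supersymmetric sigma models on non-Abelian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
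\maketitle

\begin{abstract}
We perturb the Wess-Zumino-Witten (WZW) model on a compact Lie group $G$ by a term associated with an irreducible symmetric space $G/K$. In the Cartan decomposition of $G$, this term replaces a cosine by the Jacobi function $\cn$. We show that the perturbed model has N=(2,2) supersymmetry if and only if $G/K$ is Hermitian and $\dim G$ is even. Consequently, every N=(2,2) WZW model on a compact group with a simple factor other than $G_2$, $F_4$, $E_8$ has a non-conformal perturbation that keeps this supersymmetry. We also show that the same model is integrable, for every $G/K$. It has a Lax pair with spectral parameter on an elliptic curve, the Lax pair extends to superspace, and the bosonic model has infinitely many independent charges in involution.
\end{abstract}

\section{\bf Introduction}

Extended supersymmetry ties two-dimensional sigma models to complex geometry: a model has N=(2,2) supersymmetry when its target is bi-Hermitian \cite{GHR}. The basic compact examples with torsion are the WZW models on even-dimensional groups, whose geometry reduces to a Hermitian complex structure $J$ on the Lie algebra \cite{SSTV}. Rezaei-Aghdam and Sephid \cite{RS} perturbed these models by the term $k'\langle g^{-1}\partial_+g,Jg^{-1}\partial_-g\rangle$. They concluded that it respects the N=(2,2) supersymmetry only for Abelian Lie algebras, and they proposed a Lax pair for the bosonic model. The parameter of that Lax pair is a function of $k'$, so it is not free once the action is given. A free spectral parameter came later from the Yang-Baxter models with Wess-Zumino term \cite{DMV,DHKM,HL}: for simple $G$, the model of \cite{RS} is the case $R=J$ of the family in \cite{HL}. For the case without Wess-Zumino term see \cite{By,RT}.

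The conflict with supersymmetry remained. Demulder, Driezen, Sevrin and Thompson \cite{DDST} showed that the Yang-Baxter Wess-Zumino model on $SU(2)\times U(1)$ generically has no N=(2,2) supersymmetry, and conjectured that this is the general situation. Abelian current-current deformations can keep N=(2,2) supersymmetry \cite{Ha}, but they are conformal. Non-conformal integrable deformations with this supersymmetry are known on coset spaces, such as the sausage \cite{FOZ,SS} and the deformed $\mathbb{CP}^n$ \cite{DHPT}. We know of no earlier non-conformal perturbation of a non-Abelian WZW model that has been shown to have both properties.

Here we construct such perturbations in every rank. Let $G$ be a compact connected Lie group and $G/K$ an irreducible symmetric space of compact type. We define an action $S_m$, given in (\ref{Sm}), which depends on a real number $m<1$ and is the WZW action at $m=0$. For $m\neq0$ we prove the following.
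\begin{enumerate}
\item[(i)] $S_m$ is a sigma model on the whole of $G$, with a real-analytic positive metric.
\item[(ii)] It has N=(2,2) supersymmetry if and only if $G/K$ is Hermitian and $\dim G$ is even. Every N=(2,2) WZW model on a compact group with a simple factor other than $G_2,F_4,E_8$ is the $m=0$ member of such a family.
\item[(iii)] It is not conformal. At one loop only $m$ runs, and $m\to0$ in the infrared.
\item[(iv)] For every $G/K$, the equations of motion, both bosonic and in superspace, are equivalent to the flatness of a Lax pair with elliptic spectral parameter. In the bosonic model the traces of the monodromy are in involution, and arbitrarily many of them are functionally independent.
\end{enumerate}
This does not contradict \cite{RS} or \cite{DDST}, because the perturbing term is different and the complex structures change with it.

The closest earlier construction is Lukyanov's Lax pair for three-dimensional targets with two commuting isometries \cite{Lu}. The use of quasi-periodic theta functions with a parity condition, and of Liouville's theorem to prove flatness, appears there, and we claim no novelty for the bosonic model on $SU(2)$. Lax matrices of this type go back to Krichever \cite{Kr}. Our ansatz was guided by the four-dimensional Chern-Simons construction of sigma models on curves of positive genus \cite{CY,De,LW}, although the proofs do not use it. The role of Hermitian symmetric spaces in N=2 models is familiar from \cite{KS}.

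Section 2 recalls the conditions for N=(2,2) supersymmetry, defines the model and proves (i)--(iii). Section 3 proves (iv) and ends with the example of $SU(3)$. Section 4 contains concluding remarks.

\section{\bf N=(2,2) supersymmetric WZW model on compact Lie groups with an elliptic perturbation}

A metric $\cG$ and a closed three-form $H=dB$ define the N=(1,1) action
\begin{equation}\label{super}
\int d^2\xi\,d^2\theta\;(\cG_{\mu\nu}+B_{\mu\nu})\,D_+\Phi^\mu D_-\Phi^\nu ,
\end{equation}
and the bosonic action $S=\int d^2\xi\,(\cG_{\mu\nu}+B_{\mu\nu})\partial_+x^\mu\partial_-x^\nu$, where $\partial_\pm=\partial_0\pm\partial_1$. Define $\nabla^\pm$ from the Levi-Civita connection $\nabla$ by $\cG(\nabla^\pm_UV,W)=\cG(\nabla_UV,W)\pm\frac12H(U,V,W)$. The action (\ref{super}) has N=(2,2) supersymmetry if and only if there are integrable Hermitian complex structures $J_\pm$ with $\nabla^\pm J_\pm=0$ \cite{GHR}. The connection $\nabla^+$ can be read off from the variation
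\begin{equation}\label{var}
\delta S=-2\int d^2\xi\,\cG(\delta x,E),\qquad
E^\lambda=(\nabla^+_{\partial_-x}\partial_+x)^\lambda=\partial_+\partial_-x^\lambda+\Omega^\lambda{}_{\mu\nu}\partial_+x^\mu\partial_-x^\nu .
\end{equation}

Let $G$ be compact and connected, with a positive ad-invariant metric $\langle\,,\rangle$ on $\fg$, extended bilinearly to $\fg^{\mathbb C}$. Put $j=g^{-1}dg$ and $\tilde\jmath=dg\,g^{-1}$. Omitting the level as an overall factor, the WZW action $S_0$ has $\cG=\langle j,j\rangle$ and $H(U,V,W)=-\langle[j(U),j(V)],j(W)\rangle$. It satisfies
\[
\delta S_0=-2\int\langle g^{-1}\delta g,\partial_-j_+\rangle=-2\int\langle\delta g\,g^{-1},\partial_+\tilde\jmath_-\rangle
\]
and the Polyakov-Wiegmann identity \cite{PW}
\[
S_0[g_1g_2]=S_0[g_1]+S_0[g_2]+2\int\langle g_1^{-1}\partial_+g_1,\partial_-g_2\,g_2^{-1}\rangle .
\]

\paragraph{The perturbed action.}
Let $\sigma$ be an involutive automorphism of $G$ that preserves $\langle\,,\rangle$. Write $\fg=\fk\oplus\fp$ for its $\pm1$ eigenspaces, $P$ for the projector on $\fp$, and $K$ for the connected subgroup with Lie algebra $\fk$. We assume that $\fp$ is an irreducible $\fk$-module and that $[\fp,\fp]\neq0$. The group may have further factors on which $\sigma$ acts trivially. On the ideal $\fp\oplus[\fp,\fp]$ the Killing form equals $-c_G\langle\,,\rangle$, with $c_G>0$.

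Let $\fa\subset\fp$ be a maximal Abelian subspace. Every element of $G$ can be written as \cite{He}
\[
g=h_1e^{\varphi}h_2,\qquad h_1,h_2\in K,\quad\varphi\in\fa .
\]
We put
\[
l=h_1^{-1}dh_1,\qquad r=dh_2\,h_2^{-1},\qquad\hp=-i\ad_\varphi .
\]
The operator $\hp$ vanishes on the centralizer of $\fa$, which meets $\fp$ in $\fa$, and it has the real eigenvalue $\gamma(\varphi)$ on the root space of a restricted root $\gamma$. It anticommutes with $\sigma$, so even functions of $\hp$ preserve $\fk^{\mathbb C}$ and $\fp^{\mathbb C}$, and odd functions exchange them. One finds
\begin{equation}\label{jj}
\begin{aligned}
(1-P)j&=\Ad_{h_2}^{-1}(r+\cos\hp\;l),& Pj&=\Ad_{h_2}^{-1}(d\varphi-i\sin\hp\;l),\\
(1-P)\tilde\jmath&=\Ad_{h_1}(l+\cos\hp\;r),& P\tilde\jmath&=\Ad_{h_1}(d\varphi+i\sin\hp\;r).
\end{aligned}
\end{equation}
Call $g$ regular if no $\gamma(\varphi)$ lies in $\pi\mathbb Z$. Regular points form a dense open set, over which $(h_1,\varphi,h_2)\mapsto g$ is a submersion. We compute there, using local lifts, and extend the results by continuity.

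The Polyakov-Wiegmann identity gives
\[
S_0[g]=S_0[h_1]+S_0[h_2]+\int d^2\xi\,\big(\langle\partial_+\varphi,\partial_-\varphi\rangle+2\langle l_+,\cos\hp\;r_-\rangle\big).
\]
Let $\sn,\cn,\dn$ be the Jacobi functions with parameter (squared modulus) $m<1$, and let $\mathbf K,\mathbf E$ be the complete elliptic integrals. Put
\[
\nu=\frac{2\mathbf K}{\pi},\qquad u=\nu\hp,\qquad\os=\sn u,\quad\oc=\cn u,\quad\od=\dn u .
\]
The perturbed model is
\begin{equation}\label{Sm}
\boxed{\;S_m=S_0[h_1]+S_0[h_2]+\int d^2\xi\,\big(\nu^2\langle\partial_+\varphi,\partial_-\varphi\rangle+2\langle l_+,\oc\,r_-\rangle\big).\;}
\end{equation}

To see that (\ref{Sm}) is defined on all of $G$, let $F(\chi)$ be an analytic function on $\mathbb R$ and set
\begin{equation}\label{br}
\op F=\begin{cases}\Ad_{h_1}F(\hp)\Ad_{h_1}^{-1}&\text{if }F(\chi+\pi)=F(\chi),\\
\Ad_{h_1}F(\hp)\Ad_{h_2}&\text{if }F(\chi+\pi)=-F(\chi).\end{cases}
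\end{equation}
In the first case $F(\chi)=\tilde F(e^{2i\chi})$ with $\tilde F$ holomorphic near the unit circle. Since $g\sigma(g)^{-1}=h_1e^{2\varphi}h_1^{-1}$, we have $\op F=\tilde F(\Ad_{g\sigma(g)^{-1}})$. In the second case $\op F=\op{e^{-i\chi}F}\Ad_g$. So $\op F$ is always an analytic function on $G$. By (\ref{jj}),
\begin{equation}\label{pert}
S_m=S_0+\int d^2\xi\,\big\langle\op\psi Pj_+,P\tilde\jmath_-\big\rangle,\qquad
\psi(\chi)=2\,\frac{\cos\chi-\cn\nu\chi}{\sin^2\chi}.
\end{equation}
Here $\psi$ is analytic and antiperiodic, with $\psi(0)=\nu^2-1$. To first order in $m$ the perturbation is $\frac m2\langle\Ad_gPj_+,P\tilde\jmath_-\rangle$. For comparison, the term of \cite{RS} is $-k'\langle\Ad_gJj_+,\tilde\jmath_-\rangle$.

Define the $\fp$-valued forms $X,\tilde X$ and the $\fk$-valued forms $Y,\tilde Y$ by
\[
X=\nu d\varphi-i\os l,\quad Y=r+\oc l,\qquad\tilde X=\nu d\varphi+i\os r,\quad\tilde Y=l+\oc r,
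\]
and put $e_+=\Ad_{h_2}^{-1}(Y+X)$, $e_-=\Ad_{h_1}(\tilde Y+\tilde X)$. Since $\os^2+\oc^2=1$, the metric of (\ref{Sm}) is
\begin{equation}\label{met}
\cG=\nu^2\langle d\varphi,d\varphi\rangle+\langle l,l\rangle+\langle r,r\rangle+2\langle l,\oc r\rangle=\langle e_+,e_+\rangle=\langle e_-,e_-\rangle .
\end{equation}
Using (\ref{jj}) again,
\[
e_-=(1-P)\tilde\jmath+\op{\tfrac{\sn\nu\chi}{\sin\chi}}P\tilde\jmath-i\op{\tfrac{\cn\nu\chi-\cos\chi}{\sin\chi}}P\tilde\jmath .
\]
The last term lies in $\fk$, and $\sn\nu\chi/\sin\chi>0$ on $\mathbb R$. Hence $e_-$ is an analytic coframe on $G$. The inversion $g\mapsto g^{-1}$, combined with $\partial_+\leftrightarrow\partial_-$, leaves (\ref{Sm}) invariant. It therefore exchanges $\nabla^+$ with $\nabla^-$, and it exchanges $e_+$ with $-e_-$. This proves (i), and it is enough to study $\nabla^+$.

\paragraph{The connection.}
All the calculations below use three rules. First, $\langle F(u)y,y'\rangle=\langle y,F(-u)y'\rangle$. Second, $dF(u)=-iF'(u)\ad_{\nu d\varphi}$. Third, if $y,y'$ have $u$-eigenvalues $a,b$, then $[y,y']$ has eigenvalue $a+b$. The third rule reduces each identity to one of the addition theorems \cite{WW}
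\begin{align}
\cn(a+b)&=\cn a\cn b-\sn a\sn b\dn(a+b),\label{a1}\\
\cn b&=\cn a\cn(a+b)+\sn a\sn(a+b)\dn b,\label{a2}\\
\dn(a+b)&=\dn a\dn b-m\sn a\sn b\cn(a+b),\label{a3}\\
\sn(a+b)&=\frac{\sn a\cn b\dn b+\sn b\cn a\dn a}{1-m\sn^2a\sn^2b},\label{a4}\\
Z(a+b)&=Z(a)+Z(b)-m\sn a\sn b\sn(a+b),\label{a5}
\end{align}
where $Z(a)=\int_0^a(\dn^2-\mathbf E/\mathbf K)$ is Jacobi's zeta function. For one-forms we write $[a,b](U,V)=[a(U),b(V)]-[a(V),b(U)]$, so that $dl=-\frac12[l,l]$ and $dr=\frac12[r,r]$.

Vary (\ref{Sm}) with $\delta h_1=h_1\epsilon_1$, $\delta h_2=\epsilon_2h_2$ and $\delta\varphi$. This gives
\[
\delta S_m=-2\int\big(\langle\epsilon_1,E_1\rangle+\langle\epsilon_2,E_2\rangle+\langle\nu\delta\varphi,E_0\rangle\big),
\]
where
\begin{equation}\label{eom}
\begin{aligned}
E_1&=\partial_-l_++\partial_+(\oc r_-)+[l_+,\oc r_-],\\
E_2&=\partial_+r_-+\partial_-(\oc l_+)+[\oc l_+,r_-]=\partial_-Y_+-[r_-,Y_+],\\
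E_0&=\nu\partial_+\partial_-\varphi-[i\os\od\,l_+,r_-]_{\fa}.
\end{aligned}
\end{equation}
Put $N=\partial_-X_+-[\od r_-,X_+]$. Its $\fa$-component is $E_0$, because $\dn$ is even. By (\ref{a2}),
\begin{equation}\label{EN}
E_1-\oc E_2=\os\,\partial_-(\os l_+)+i\os[\nu\partial_+\varphi,\od r_-]+\os[\os l_+,\od r_-]=i\os N .
\end{equation}
Therefore $\delta S_m=-2\int(\langle Y(\delta x),E_2\rangle+\langle X(\delta x),N\rangle)$. Comparison with (\ref{var}) gives $Y(E)=E_2$ and $X(E)=N$. Thus $\nabla^+$ acts on $Y$-components as $d-\ad_r$ and on $X$-components as $d-\ad_{\od r}$. In the coframe $e_+$ this reads
\begin{equation}\label{conn}
\nabla^+=d+\ad_AP,\qquad A=\Ad_{h_2}^{-1}(1-\od)r\in\fk .
\end{equation}
In particular, the $\fk$-parts of $e_+(\partial_+x)$ and $e_-(\partial_-x)$ remain chiral currents.

\paragraph{The complex structures.}
Suppose that $G/K$ is Hermitian and $\dim G$ is even. Then there is $\eta$ in the centre of $\fk$ with $\ad_\eta^2=-1$ on $\fp$. The eigenspaces $\fp^{1,0}$ and $\fp^{0,1}$ of $\ad_\eta$ are Abelian and $K$-invariant \cite{He}. Since $\dim K$ is even, $\fk$ has a Hermitian complex structure $J_\fk$ whose eigenspaces are subalgebras \cite{Sa}. Put
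\begin{equation}\label{J}
J=J_\fk\oplus\ad_\eta|_\fp,\qquad J_\pm=e_\pm^{-1}\circ J\circ e_\pm .
\end{equation}
By (\ref{met}), $J_\pm$ are Hermitian. By (\ref{conn}), $\nabla^+J_+=0$, because $J$ commutes with $\ad_AP$.

It remains to show that $J_+$ is integrable. We have
\begin{gather*}
dY=\tfrac12[r,r]+i\os\od[\nu d\varphi,l]-\tfrac12\oc[l,l],\qquad
dX=-\oc\od[\nu d\varphi,l]+\tfrac i2\os[l,l],\\
[X,X]=-2i\os[\nu d\varphi,l]-[\os l,\os l].
\end{gather*}
These imply the structure equations
\begin{align}
dY-[r,Y]+\tfrac12[Y,Y]&=-\tfrac12\od[X,X],\label{s1}\\
dX+[\omega,X]&=\tfrac i2Z(u)[X,X],\qquad\omega=(\oc\od+Z(u)\os)\,l\in\fk .\label{s2}
\end{align}
Indeed, the terms with $d\varphi$ or $r$ match directly. The terms quadratic in $l$ in (\ref{s1}) are (\ref{a1}). Those in (\ref{s2}) amount to
\begin{align*}
\sn(a+b)={}&\sn b\cn a\dn a+\sn a\cn b\dn b\\
&+\big(Z(a)+Z(b)-Z(a+b)\big)\sn a\sn b,
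\end{align*}
which follows from (\ref{a4}) and (\ref{a5}).

Now let $U,V$ be vector fields for which $e_+(U)$ and $e_+(V)$ are constant elements of $\fg^{0,1}$. Then $[X(U),X(V)]=0$, so the right-hand sides of (\ref{s1}) and (\ref{s2}) vanish on $(U,V)$. Hence
\[
e_+([U,V])=-de_+(U,V)=\big[e_+(U)_\fk,e_+(V)_\fk\big]+\Ad_{h_2}^{-1}[\omega+r,X](U,V).
\]
The first term lies in $\fk^{0,1}$ and the second in $\fp^{0,1}$. So $J_+$ is integrable, and by inversion the same statements hold for $J_-$ and $\nabla^-$. The model has N=(2,2) supersymmetry.

Let us see which WZW models are covered. Every Hermitian complex structure $J$ on a compact $\fg$ has $\fg^{1,0}=\mathfrak t^{1,0}\oplus\mathfrak n_+$, for some Cartan subalgebra $\mathfrak t$ and some choice of positive roots \cite{SSTV,Pi}. In a simple ideal other than $G_2,F_4,E_8$, some simple root has coefficient one in the highest root. Let $\eta$ be the corresponding fundamental coweight, so that $\ad_\eta$ has eigenvalues $0,\pm i$, and let $\sigma$ be conjugation by $e^{\pi\eta}$. Then $G/K$ is irreducible and Hermitian, and the given $J$ has the form (\ref{J}). At $m=0$ we have $e_+=j$ and $e_-=\tilde\jmath$, so $J_\pm$ are the complex structures of the WZW model.

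For the converse we need the curvature. By (\ref{a3}), the connection $-\od r$ has field strength
\[
-im\oc[\nu d\varphi,\os r]+\tfrac12\big([\od r,\od r]-\od[r,r]\big)=-\tfrac m2\oc[\tilde X,\tilde X].
\]
Therefore
\begin{equation}\label{curv}
\cG(R^+(U,V)W,W')=-m\big\langle\oc[\tilde X(U),\tilde X(V)],[X(W),X(W')]\big\rangle .
\end{equation}
Let $m\neq0$. At the identity of $G$, where $\oc=1$, the curvature operators span $\ad_{[\fp,\fp]}P$. This equals $\ad_\fk P$, because the orthogonal complement of $[\fp,\fp]$ in $\fk$ acts trivially on $\fp$. By (\ref{conn}), it is the whole holonomy algebra. A parallel complex structure commutes with these operators, so it preserves the sum of their images, which is $\fp$. It restricts there to a $\fk$-invariant complex structure, so $G/K$ is Hermitian. Its existence also forces $\dim G$ to be even. We conclude that \emph{for $m\neq0$ the model has N=(2,2) supersymmetry exactly when $G/K$ is Hermitian and $\dim G$ is even}, which completes the proof of (ii).

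\paragraph{The perturbation is not conformal.}
Let $\Ric^+(V,W)$ be the trace of $U\mapsto R^+(U,V)W$. With a suitably normalized time $t$ that grows towards the infrared, the one-loop renormalization group equation is \cite{BCZ}
\begin{equation}\label{rg}
\partial_t(\cG+B)(W,V)=-2\Ric^+(V,W)+(\nabla^+_Vd\Psi)(W).
\end{equation}
The function $\Psi$ is arbitrary, since its term is a diffeomorphism combined with a gauge transformation of $B$. We take $\Psi=\tr_\fg\zeta(u)$, where $\zeta(a)=\int_0^aZ$. As $\zeta$ is even and $2\mathbf K$-periodic, $\Psi$ is analytic on $G$. Let $\Psi'\in\fa$ and $\Psi''$ be its gradient and Hessian with respect to $\nu\varphi$.

Put $y=\tilde X(V)$ and $y'=X(W)$. A vector with $Y=0$ has $\tilde X=\oc X$, so (\ref{curv}) gives
\[
\Ric^+(V,W)=-m\tr_\fp(\ad_{y'}\oc\ad_y\oc)=-\tfrac m2\tr_\fg(\ad_{y'}\oc\ad_y\oc).
\]
The traces over $\fp$ and $\fk$ agree by cyclicity and transposition. Only components of $y$ and $y'$ with opposite weights contribute. Define the even function $f=m\cn-Z\dn/\sn$, with $f(0)=m-1+\mathbf E/\mathbf K$. From (\ref{a2}) and (\ref{a5}),
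\[
m\cn a\cn(a+b)=f(b)-\frac{\dn b}{\sn b}\big(Z(a)-Z(a+b)\big),\qquad m\cn^2a=f(0)+Z'(a).
\]
For $v$ in the centralizer of $\fa$ we have $\tr(Z(u)\ad_v)=i\langle\Psi',v\rangle$. Hence, for $y$ in a root space with $u$-eigenvalue $b$,
\begin{align*}
2\Ric^+&=c_Gf(b)\langle y',y\rangle+\frac{\dn b}{\sn b}\tr\big(Z(u)\ad_{[y',y]}\big)\\
&=c_Gf(b)\langle y',y\rangle-i\frac{\dn b}{\sn b}\langle y',[\Psi',y]\rangle .
\end{align*}
For $y,y'\in\fa$ we get $2\Ric^+=c_Gf(0)\langle y',y\rangle+\Psi''(y,y')$. In both cases the last term is the corresponding component of $(\nabla^+_Vd\Psi)(W)=\langle y',V(\Psi')-[\od r(V),\Psi']\rangle$. Thus
\begin{equation}\label{ric}
2\Ric^+(V,W)-(\nabla^+_Vd\Psi)(W)=c_G\langle X(W),f(u)\tilde X(V)\rangle .
\end{equation}
The formulas for the derivatives of elliptic integrals with respect to the modulus \cite[\S19.4]{DLMF} give, at fixed $\chi$,
\[
m(1-m)\,\partial_m\nu^2=\nu^2f(0),\qquad 2m(1-m)\,\partial_m\cn\nu\chi=-(f\sn^2)(\nu\chi).
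\]
By (\ref{Sm}), the right-hand side of (\ref{ric}) is therefore $c_G\,m(1-m)\,\partial_m(\cG+B)(W,V)$. So the family solves (\ref{rg}), with
\begin{equation}\label{flow}
\frac{dm}{dt}=-c_G\,m(1-m).
\end{equation}

This running is not a change of coordinates. Let $p_i$ be an orthonormal basis of $\fp$, and regard $C=\sum_{i,j}[p_i,p_j]\otimes[p_i,p_j]$ as an operator on $\fk$. By (\ref{curv}) and $\|\oc\|\le1$,
\[
|R^+|^2=m^2\tr_\fk(\oc C\oc C)\le m^2\tr C^2,
\]
with equality at the identity. A diffeomorphism cannot change the maximum of $|R^+|^2$, whereas (\ref{flow}) does change it when $m\neq0$. This proves (iii).

\section{\bf The elliptically perturbed WZW model as an integrable model}

We now prove (iv) for every $G/K$, Hermitian or not. We look for $\fg^{\mathbb C}$-valued one-forms $\alpha(z),\beta(z)$ on $G$ such that the compatibility condition of
\begin{equation}\label{lin}
[\partial_++\alpha_\mu(z)\partial_+x^\mu]\,\Xi=0,\qquad[\partial_-+\beta_\mu(z)\partial_-x^\mu]\,\Xi=0
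\end{equation}
is $E=0$. In the formalism of \cite{Mo}, which is also used in \cite{RS}, this requires
\begin{equation}\label{moh}
\partial_\mu\beta_\nu-\partial_\nu\alpha_\mu+[\alpha_\mu,\beta_\nu]=\Omega^\lambda{}_{\mu\nu}(\beta-\alpha)_\lambda .
\end{equation}

\paragraph{The Lax pair.}
Let $\vartheta_1,\dots,\vartheta_4$ be the theta functions of \cite{WW}, with the real nome $q=e^{i\pi\tau}$, $0<|q|<1$, for which $m=\vartheta_2(0)^4/\vartheta_3(0)^4$. Then $\nu=\vartheta_3(0)^2$, and $\sn\nu\chi$, $\cn\nu\chi$, $\dn\nu\chi$ are constant multiples of $\vartheta_1/\vartheta_4$, $\vartheta_2/\vartheta_4$, $\vartheta_3/\vartheta_4$ at $\chi$. Define
\begin{gather*}
\lambda_+(z,\chi)=\frac{\vartheta_4(0)\vartheta_4(z+\chi)}{\vartheta_4(z)\vartheta_4(\chi)},\qquad
\lambda_-(z,\chi)=\frac{\vartheta_4(0)\vartheta_2(z+\chi)}{\vartheta_2(z)\vartheta_4(\chi)},\\
\rho_\pm(z)=i\,\partial_\chi\lambda_\pm(z,0),
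\end{gather*}
and choose
\begin{equation}\label{lax}
L_+=\lambda_+(z,\hp)\,l_++\rho_+(z)\,\partial_+\varphi,\qquad
L_-=-\lambda_-(z,\hp)\,r_-+\rho_-(z)\,\partial_-\varphi .
\end{equation}
Here $z$ is independent of the coupling $m$. Modulo the lattice $\pi\mathbb Z+\pi\tau\mathbb Z$, the only singularity of $L_+$ is a simple pole at $\pi\tau/2$, and that of $L_-$ is a simple pole at $\pi/2$. Moreover $L_\pm(z+\pi)=L_\pm(z)$, and
\begin{equation}\label{qp}
L_\pm(z+\pi\tau)=e^{-2i\hp}L_\pm(z)+2\partial_\pm\varphi,\qquad L_\pm(-z)=\sigma L_\pm(z).
\end{equation}
The first relation is a gauge transformation by $e^{2\varphi}$. With $z_*=\pi(1+\tau)/2$, the half-period shifts of the theta functions give
\begin{equation}\label{val}
\begin{array}{lll}
z=0:&L_+=l_+,&L_-=-\oc r_-,\\[2pt]
z=z_*:&L_+=e^{-i\hp}\oc l_++\partial_+\varphi,&L_-=-e^{-i\hp}r_-+\partial_-\varphi,\\[2pt]
z=\pi\tau/2:&\Res L_+=\frac i\nu e^{-i\hp}X_+,&L_-=-e^{-i\hp}\od r_-+\partial_-\varphi .
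\end{array}
\end{equation}
Let $\cF=\partial_+L_--\partial_-L_++[L_+,L_-]$. Comparing (\ref{val}) with (\ref{eom}), we find
\begin{equation}\label{Fval}
\cF(0)=-E_1,\qquad\cF(z_*)=-e^{-i\hp}E_2,\qquad\Res_{\pi\tau/2}\cF=-\tfrac i\nu e^{-i\hp}N .
\end{equation}
Suppose that $E=0$ at a point of the worldsheet. Then $E_2=N=0$, and $E_1=0$ by (\ref{EN}). By (\ref{qp}), a component of $\cF$ with $\hp$-eigenvalue $\chi$ is $\pi$-periodic in $z$ and is multiplied by $e^{-2i\chi}$ under $z\to z+\pi\tau$. A non-zero function of this kind has as many zeros as poles in a period cell. By (\ref{Fval}), ours has at least two zeros and at most one pole. Hence $\cF(z)=0$ for all $z$.

The gauge transform $\hat L_\pm=\Ad_{h_1}(L_\pm-l_\pm)$ has the form (\ref{lin}). Indeed, (\ref{jj}) gives
\begin{equation}\label{ab}
\alpha(z)=i\op{\tfrac{\lambda_+(z,\chi)-1}{\sin\chi}}Pj,\qquad
\beta(z)=-(1-P)\tilde\jmath+i\op{\tfrac{\lambda_-(z,\chi)-\cos\chi}{\sin\chi}}P\tilde\jmath .
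\end{equation}
The functions in the brackets are analytic in $\chi$, the first antiperiodic and the second periodic. So $\alpha$ and $\beta$ are analytic on all of $G$. The curvature of $\hat L$ is $(\beta-\alpha)(E)$ plus a term bilinear in $\partial_+x$ and $\partial_-x$. At a given point, $E=0$ can be solved for $\partial_+\partial_-x$ with arbitrary first derivatives. Hence the bilinear term vanishes, and this is (\ref{moh}). By continuity it holds everywhere on $G$.

Conversely, (\ref{val}) shows that
\[
(\alpha-\beta)(z_*)=\Ad_{\sigma(g)}(1-P)e_+,\qquad\Res_{\pi\tau/2}(\alpha-\beta)=\tfrac i\nu\Ad_{\sigma(g)}Pe_+ .
\]
Since $e_+$ is a coframe, $(\beta-\alpha)(E)=0$ for all $z$ implies $E=0$. So \emph{the flatness of (\ref{lin}) for all $z$ is equivalent to the equations of motion}.

The same forms work for the supersymmetric model. Put $\mathcal D_+=D_++\alpha_\mu D_+\Phi^\mu$ and $\mathcal D_-=D_-+\beta_\mu D_-\Phi^\mu$. Then (\ref{moh}) gives
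\begin{equation}
\{\mathcal D_+,\mathcal D_-\}=(\beta-\alpha)_\lambda\big(D_+D_-\Phi^\lambda+\Omega^\lambda{}_{\mu\nu}D_+\Phi^\mu D_-\Phi^\nu\big).
\end{equation}
The expression in parentheses is the equation of motion of (\ref{super}), so that equation is equivalent to $\{\mathcal D_+,\mathcal D_-\}=0$ for all $z$. It implies $[\mathcal D_+^2,\mathcal D_-^2]=0$, which is an ordinary Lax equation that includes the fermions.

\paragraph{The charges are in involution.}
Take the bosonic model with $\xi^1\sim\xi^1+2\pi$. In any finite-dimensional representation of $\fg$, let $T(z)$ be the monodromy of $\hat L_1=\frac12(\hat L_+-\hat L_-)$ based at the point $\xi$. Then
\begin{equation}
Q(z)=\tr T(z)=\tr\mathrm P\exp\Big(-\oint\hat L_1(z)\,d\xi^1\Big)
\end{equation}
is conserved. We show that the Hamiltonian flow of $Q(z)$ acts on $\hat L(w)$ as a gauge transformation. We may assume that $z$ and $w$ are generic.

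Define $\hat\cM\in\fg^{\mathbb C}$ by $\langle\hat\cM,y\rangle=-\frac12\tr(T(z)y)$. On a solution it is periodic in $\xi^1$ and covariantly constant for $\hat L(z)$. The momentum conjugate to $x^\mu$ is $\cG_{\mu\nu}\partial_0x^\nu$, up to terms without velocities. Since $Q(z)$ is conserved, its flow is given at all times by its derivative with respect to the momentum. That is, for every tangent vector $W$,
\begin{equation}\label{ham}
\cG(\delta x,W)=\langle\hat\cM,(\alpha-\beta)(z)(W)\rangle=\langle\cM,\cL_W(z)\rangle,
\end{equation}
where $\cM=\Ad_{h_1}^{-1}\hat\cM$ and
\[
\cL_W=\lambda_+l(W)+\lambda_-r(W)+(\rho_+-\rho_-)\,d\varphi(W).
\]
Introduce
\[
\varpi(w)=\frac{i\nu^2}{\rho_+(w)-\rho_-(w)}=\frac{\nu\cn\nu w}{\sn\nu w\,\dn\nu w},\qquad
\kappa(w,\chi)=\frac{\vartheta_1'(0)\vartheta_1(w+\chi)}{\vartheta_1(w)\vartheta_1(\chi)},
\]
with the convention $\kappa(w,0)=\vartheta_1'(w)/\vartheta_1(w)$. The odd elliptic function $\varpi$ vanishes at the poles of $L_\pm$. It has simple poles at $0$ and $z_*$, with residues $1$ and $-1$. Set
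\[
M(w)=\kappa(w-z,\hp)\,v+\sigma\,\kappa(-w-z,\hp)\,v,\qquad v=-\frac{\cM}{2\varpi(z)} .
\]
Then $M$ is $\pi$-periodic, $M(-w)=\sigma M(w)$, and its poles at $w=z$ and $w=-z$ have residues $v$ and $-\sigma v$. Define
\begin{equation}\label{eps}
\delta\varphi=-2iv_\fa,\qquad\epsilon_1=M(0),\qquad\epsilon_2=\delta\varphi-e^{i\hp}M(z_*).
\end{equation}
We have $M(w+\pi\tau)=e^{-2i\hp}M(w)+2\delta\varphi$. Together with the parity of $M$, this shows that $\epsilon_1,\epsilon_2\in\fk^{\mathbb C}$.

We first check that (\ref{eps}) is the flow (\ref{ham}). The function $\varpi(w)\langle M(w),\cL_W(w)\rangle$ is $\pi$-periodic, and under $w\to w+\pi\tau$ it increases by the constant $2i\nu^2\langle\delta\varphi,d\varphi(W)\rangle$. So its residues in a period cell add up to $-\nu^2\langle\delta\varphi,d\varphi(W)\rangle$. By (\ref{val}), the residues at $0$ and $z_*$ are $\langle\epsilon_1,\tilde Y(W)\rangle$ and $\langle\epsilon_2,Y(W)\rangle$. The residues at $\pm z$ are both $-\frac12\langle\cM,\cL_W(z)\rangle$, and there are no other poles. Therefore
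\[
\nu^2\langle\delta\varphi,d\varphi(W)\rangle+\langle\epsilon_1,\tilde Y(W)\rangle+\langle\epsilon_2,Y(W)\rangle=\langle\cM,\cL_W(z)\rangle .
\]
By (\ref{met}), the left-hand side is $\cG(\delta x,W)$ for $\delta h_1=h_1\epsilon_1$, $\delta h_2=\epsilon_2h_2$, as required.

Next consider
\[
\Delta_\pm(w)=\delta L_\pm(w)-\partial_\pm M(w)-[L_\pm(w),M(w)].
\]
It has no poles at $\pm z$, because $v$ is covariantly constant for $L(z)$ and $\sigma v$ for $L(-z)$. By (\ref{qp}), $\Delta_\pm(w+\pi\tau)=e^{-2i\hp}\Delta_\pm(w)$. Divide a component of $\Delta_\pm$ with $\hp$-eigenvalue $\chi$ by $\lambda_\pm(w,\chi)$. The quotient is an elliptic function with at most one simple pole, so it is constant. By (\ref{val}) and (\ref{eps}),
\begin{align*}
\Delta_+(0)&=\delta l_+-\partial_+\epsilon_1-[l_+,\epsilon_1]=0,\\
e^{i\hp}\Delta_-(z_*)&=-\delta r_-+\partial_-\epsilon_2-[r_-,\epsilon_2]=0 .
\end{align*}
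Since $\lambda_+(0,\chi)=1$ and $\lambda_-(z_*,\chi)=e^{-i\chi}$ are non-zero, $\Delta_\pm=0$. In the gauge (\ref{ab}) this reads
\begin{equation}\label{gauge}
\delta\hat L_\pm(w)=\partial_\pm\hat M+[\hat L_\pm(w),\hat M],\qquad\hat M=\Ad_{h_1}\big(M(w)-M(0)\big).
\end{equation}
The differences $\kappa(\pm w-z,\chi)-\kappa(-z,\chi)$ are $\pi$-periodic and analytic in $\chi$, including at $\chi=0$. By (\ref{br}), $\hat M$ is therefore a globally defined analytic function of $g$ and $\hat\cM$, and so it is periodic in $\xi^1$. After $\partial_\pm\hat\cM$ is eliminated by covariant constancy, (\ref{gauge}) is a pointwise identity in $g$, $\partial_\pm g$ and $\hat\cM$, so it extends to non-regular points. Thus the flow conjugates $T(w)$, and
\begin{equation}
\{Q(z),Q(w)\}=0 .
\end{equation}

\paragraph{The charges are independent.}
Use the adjoint representation. Take Cauchy data in which $g=e^{\varphi}$ is a constant regular element and the velocity has the components
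\[
\partial_0\varphi=p,\qquad r(\partial_0x)=0,\qquad l(\partial_0x)=\sum_{n=1}^{n_0}\varepsilon_n\cos(n\xi^1)\,(y_\gamma+y_{-\gamma}).
\]
Here $y_{\pm\gamma}$ are complex conjugate non-zero root vectors with sum in $\fk$, and $\gamma(p)\ne0$. Then
\[
\hat L_1=\Lambda+\sum_n\varepsilon_n\cos(n\xi^1)(b_++b_-),
\]
where $\Lambda=\frac12(\rho_+-\rho_-)p$ and $b_\pm=\frac12\lambda_+(z,\pm\gamma(\varphi))y_{\pm\gamma}$. We have $[\Lambda,b_\pm]=\pm\mu b_\pm$ with $\mu=-\nu^2\gamma(p)/(2\varpi(z))$. Expanding the ordered exponential gives $Q=\tr e^{-2\pi\Lambda}+\sum_n\varepsilon_n^2Q_n+O(\varepsilon^3)$, with
\[
Q_n(z)=\pi\,\tr\big(e^{-2\pi\Lambda}b_+b_-\big)\,\frac{\mu\,(e^{2\pi\mu}-1)}{\mu^2+n^2}.
\]
As $z\to0$ the trace tends to $-\frac14c_G\langle y_\gamma,y_{-\gamma}\rangle\neq0$, and $\mu(z)$ is not constant. So the functions $Q_n$ are linearly independent, and there are points $z_1,\dots,z_{n_0}$ with $\det Q_n(z_k)\neq0$. The Jacobian $\det(\partial Q(z_k)/\partial\varepsilon_n)$ is then non-zero when all $\varepsilon_n$ are equal, small and non-zero. Since $n_0$ is arbitrary, \emph{the bosonic model has arbitrarily many functionally independent conserved charges in involution}. In particular, $z$ cannot be removed by a gauge transformation. This completes the proof of (iv).

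\subsection{\bf An example}

Take $G=SU(3)$ with $\langle y,y'\rangle=-\frac12\tr yy'$, and let $\sigma$ be conjugation by $\diag(1,1,-1)$. Then $K=U(2)$ and $G/K=\mathbb{CP}^2$. In terms of matrix units $\mathsf e_{ab}$, put $\varphi=\chi t_*$ with $t_*=\mathsf e_{23}-\mathsf e_{32}$ and $0<\chi<\pi/2$. An orthonormal basis of $\fk$ is
\begin{gather*}
t_0=\tfrac i{\sqrt3}\diag(2,-1,-1),\qquad t_1=i(\mathsf e_{12}+\mathsf e_{21}),\\
t_2=\mathsf e_{12}-\mathsf e_{21},\qquad t_3=i\diag(0,1,-1).
\end{gather*}
We have $\hp^2t_a=n_a^2\chi^2t_a$ with $(n_0,n_1,n_2,n_3)=(0,1,1,2)$. Writing $l=l^at_a$ and $r=r^at_a$, the action (\ref{Sm}) becomes
\begin{equation}\label{su3}
\begin{aligned}
S_m=S_0[h_1]+S_0[h_2]+\int d^2\xi\,\Big(&\nu^2\partial_+\chi\,\partial_-\chi+2\,l_+^0r_-^0+2\cn(2\nu\chi)\,l^3_+r^3_-\\
&+2\cn(\nu\chi)\,(l_+^1r_-^1+l_+^2r_-^2)\Big).
\end{aligned}
\end{equation}
One of the nine coordinates drops out, because $e^{st_0}$ can be moved from $h_1$ to $h_2$. The complex structures are given by (\ref{J}) with $\eta=\frac i3\diag(1,1,-2)$ and
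\[
\fg^{1,0}=\mathrm{span}\{\mathsf e_{12},\ \mathsf e_{13},\ \mathsf e_{23},\ t_0+it_3\}.
\]
For $m\neq0$ both connections $\nabla^\pm$ have holonomy algebra $\mathfrak u(2)$, and (\ref{flow}) holds with $c_G=12$. For $a=1,2,3$ let $t_a^\pm=\frac12\big(t_a\mp\frac i{n_a}[t_*,t_a]\big)$. The equations of motion of (\ref{su3}) are equivalent to the flatness of
\begin{align*}
L_+&=\rho_+\partial_+\chi\,t_*+l_+^0t_0+\sum_{a=1}^3l_+^a\big(\lambda_+(z,n_a\chi)\,t_a^++\lambda_+(z,-n_a\chi)\,t_a^-\big),\\
L_-&=\rho_-\partial_-\chi\,t_*-r_-^0t_0-\sum_{a=1}^3r_-^a\big(\lambda_-(z,n_a\chi)\,t_a^++\lambda_-(z,-n_a\chi)\,t_a^-\big).
\end{align*}
Restricting $h_1,h_2$ to diagonal matrices gives the corresponding model with Lie algebra $\mathfrak{su}(2)\oplus\mathfrak u(1)$, the algebra considered in \cite{DDST}.

\section{\bf Conclusion}

A WZW model on a non-Abelian group can be perturbed away from conformal invariance without losing either N=(2,2) supersymmetry or integrability. The perturbation (\ref{pert}) is integrable for every irreducible compact symmetric space $G/K$, and it is N=(2,2) supersymmetric exactly when $G/K$ is Hermitian and $\dim G$ is even. For $0<m<1$, equation (\ref{flow}) gives a smooth solution of the one-loop flow for all times, which converges to the WZW model.

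The construction gives no N=(2,2) model for groups whose simple factors are all of type $G_2$, $F_4$ or $E_8$, and we have not treated non-compact groups. The involution of the charges has been proved for the bosonic model only. Quantum integrability remains open.

\begin{thebibliography}{99}
\bibitem{GHR} S. J. Gates, C. M. Hull and M. Ro\v cek, \emph{Twisted multiplets and new supersymmetric non-linear $\sigma$-models}, Nucl. Phys. B248 (1984) 157.
\bibitem{SSTV} Ph. Spindel, A. Sevrin, W. Troost and A. Van Proeyen, \emph{Extended supersymmetric $\sigma$-models on group manifolds I}, Nucl. Phys. B308 (1988) 662.
\bibitem{RS} A. Rezaei-Aghdam and M. Sephid, \emph{Perturbed Wess-Zumino-Witten models and N=(2,2) supersymmetric sigma models on Lie groups with complex structure}, arXiv:1209.0641.
\bibitem{DMV} F. Delduc, M. Magro and B. Vicedo, \emph{Integrable double deformation of the principal chiral model}, arXiv:1410.8066.
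\bibitem{DHKM} F. Delduc, B. Hoare, T. Kameyama and M. Magro, \emph{Combining the bi-Yang-Baxter deformation, the Wess-Zumino term and TsT transformations in one integrable $\sigma$-model}, arXiv:1707.08371.
\bibitem{HL} B. Hoare and S. Lacroix, \emph{Yang-Baxter deformations of the principal chiral model plus Wess-Zumino term}, arXiv:2009.00341.
\bibitem{By} D. Bykov, \emph{Complex structure-induced deformations of sigma-models}, arXiv:1611.07116.
\bibitem{RT} A. Rezaei-Aghdam and A. Taghavi, \emph{Integrable sigma models with complex and generalized complex structures}, arXiv:2309.13413.
\bibitem{DDST} S. Demulder, S. Driezen, A. Sevrin and D. C. Thompson, \emph{Classical and quantum aspects of Yang-Baxter Wess-Zumino models}, arXiv:1711.00084.
\bibitem{Ha} S. F. Hassan, \emph{$O(d,d;R)$ deformations of complex structures and extended worldsheet supersymmetry}, Nucl. Phys. B454 (1995) 86.
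\bibitem{FOZ} V. A. Fateev, E. Onofri and Al. B. Zamolodchikov, \emph{Integrable deformations of the O(3) sigma model. The sausage model}, Nucl. Phys. B406 (1993) 521.
\bibitem{SS} C.-H. Sheu and M. Shifman, \emph{Lie-algebraic K\"ahler sigma models with the U(1) isotropy}, arXiv:2404.03630.
\bibitem{DHPT} S. Demulder, F. Hassler, G. Piccinini and D. C. Thompson, \emph{Integrable deformation of $\mathbb{CP}^n$ and generalised K\"ahler geometry}, JHEP 10 (2020) 086.
\bibitem{Lu} S. L. Lukyanov, \emph{The integrable harmonic map problem versus Ricci flow}, arXiv:1205.3201.
\bibitem{Kr} I. M. Krichever, \emph{Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. 14 (1980) 282.
\bibitem{CY} K. Costello and M. Yamazaki, \emph{Gauge theory and integrability, III}, arXiv:1908.02289.
\bibitem{De} R. Derryberry, \emph{Lax formulation for harmonic maps to a moduli of bundles}, arXiv:2106.09781.
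\bibitem{LW} S. Lacroix and A. Wallberg, \emph{An elliptic integrable deformation of the principal chiral model}, arXiv:2311.09301.
\bibitem{KS} Y. Kazama and H. Suzuki, \emph{New N=2 superconformal field theories and superstring compactification}, Nucl. Phys. B321 (1989) 232.
\bibitem{PW} A. M. Polyakov and P. B. Wiegmann, \emph{Goldstone fields in two dimensions with multivalued actions}, Phys. Lett. B141 (1984) 223.
\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927, Chapters 21 and 22.
\bibitem{Sa} H. Samelson, \emph{A class of complex-analytic manifolds}, Portugal. Math. 12 (1953) 129.
\bibitem{Pi} H. V. Pittie, \emph{The Dolbeault-cohomology ring of a compact, even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. 98 (1988) 117.
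\bibitem{BCZ} E. Braaten, T. L. Curtright and C. K. Zachos, \emph{Torsion and geometrostasis in nonlinear sigma models}, Nucl. Phys. B260 (1985) 630.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Mo} N. Mohammedi, \emph{On the geometry of classically integrable two-dimensional non-linear sigma models}, arXiv:0806.0550.
\end{thebibliography}
\end{document}
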